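\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Exact Interface Geometry of Binary Condensates in Axisymmetric Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the sum of the Thomas-Fermi and interface energies of a phase separated binary condensate over all interface shapes, for nearly equal intra-species scattering lengths. We construct an explicit shape and prove that the ground state approaches it for large atom numbers, with an error bound uniform in the trap anisotropy and the population ratio. This gives closed formulas for the anisotropies at which the planar and cylindrical interfaces are lost. Both give way to a stepped interface, and the ellipsoid is reached only as a limit. For equal scattering lengths and equal populations, the interface is a plane through the center at every anisotropy. For equal scattering lengths and unequal populations, the interface in pancake shaped and two-dimensional traps is a hypocycloid. This solves a problem posed by Aftalion and Royo-Letelier.
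\end{abstract}

\maketitle

\section{Introduction}

A two species Bose-Einstein condensate (TBEC) \cite{Myatt} separates into two domains when the repulsion between the species is strong enough. The separation can be controlled with a Feshbach resonance \cite{Papp}, and the resulting interface is the starting point for studies of hydrodynamic instabilities \cite{Sasaki}. Its shape is set by a competition. The bulk energy in the Thomas-Fermi approximation (TFA) \cite{Ho} draws the less repulsive species to the center, while the interface tension \cite{Timmermans,Ao,Schaeybroeck} favors a small interface at low density.

Gautam and Angom \cite{GA} compared the energies of three trial shapes. They concluded that the interface changes from planar to ellipsoidal to cylindrical as the trap goes from prolate to oblate, and located the crossings $\lambda_a$ and $\lambda_b$ numerically. Svidzinsky and Chui \cite{SC} studied spherical traps through normal modes and energy comparisons. In elongated Fermi gases, surface tension is known to deform the phase boundary into a capsule \cite{Haque,Baur}, which Natu and Mueller \cite{Natu} explained analytically.

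The sharp interface energy has since been derived rigorously from the Gross-Pitaevskii (GP) functional \cite{AR,GR,GM}, but less is known about its minimizers. For equal scattering lengths in isotropic traps, they break the rotational symmetry in a range of populations \cite{AR,GR}. Their shape was left as an open problem in Ref.~\cite{AR}, even in two dimensions. Goldman and Merlet \cite{GM} proved that a centered disk is optimal once the difference of the scattering lengths exceeds an unspecified threshold. We know of no determination of the global minimizer in an anisotropic trap.

In this paper no trial shapes are assumed. In Section~\ref{s2} we solve the problem exactly in the strongly prolate and oblate limits, and make the threshold of Ref.~\cite{GM} explicit. In Section~\ref{s3} we bound the error of this solution at arbitrary anisotropy and obtain $\lambda_a$ and $\lambda_b$. Section~\ref{s4} treats equal scattering lengths.

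\section{TBEC in axisymmetric traps}
\label{s2}

Both species have mass $m$ and are held in the potential $V=m\omega^2(r^2+\lambda^2z^2)/2$. The scattering lengths are $a_1=a$, $a_2=(1+\delta)a$ and $a_{12}>\sqrt{a_1a_2}$, with $0\le\delta\ll1$. Let $N=N_1+N_2$ and $f=N_1/N\in(0,1)$. To leading order the total density is $(\mu-V)/U$, where
\[
U=\frac{4\pi\hbar^2a}{m},\qquad
\mu=\frac{\hbar\omega}{2}\left(\frac{15\lambda Na}{a_{\rm osc}}\right)^{2/5},\qquad
a_{\rm osc}=\sqrt{\frac{\hbar}{m\omega}} .
\]
Two terms of the energy depend on how the species are arranged. One is the integral of $\delta(\mu-V)^2/2U$ over the domain of species 2. The other is the integral over the interface of the tension \cite{Schaeybroeck,GA}
\[
\sigma=\frac{\sqrt{2m}}{4\pi\hbar a}\,F\,(\mu-V)^{3/2},
\]
where $F>0$ depends on $a_{12}/a$.

Rescale each axis by its TFA radius. The cloud becomes the unit ball $B$, and $\mu-V=\mu\rho$ with $\rho=1-|x|^2$. Write $x=(y,w)$, where $y$ collects the $k$ tightly confined coordinates and $w$ the others. Thus $k=2$ in a prolate trap and $k=1$ in an oblate one. If species 1 occupies $A\subset B$, the energy is, up to a positive factor and an additive constant,
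\begin{equation}
\E_\epsilon(A)=\int_{\partial A}\rho^{3/2}\sqrt{|n_y|^2+\epsilon^2|n_w|^2}\,dS-\gamma\int_A\rho^2\,dx,
\qquad
\N(A)\equiv\int_A\rho\,dx=\frac{8\pi}{15}f .
\label{energy}
\end{equation}
Here $n=(n_y,n_w)$ is the unit normal, $\epsilon=\min(\lambda,1/\lambda)$, and
\begin{equation}
\gamma=\frac{\delta\,\mu}{2F\hbar\omega\max(1,\lambda)}=\frac{\gamma_1\lambda^{2/5}}{\max(1,\lambda)},
\qquad
\gamma_1=\frac{\delta}{4F}\left(\frac{15Na}{a_{\rm osc}}\right)^{2/5}.
\label{gamma}
\end{equation}

Equation (\ref{energy}) is the energy of Ref.~\cite{GA} to first order in $\delta$ and $\sigma$. It was obtained as a limit of the GP energy in Ref.~\cite{GR} for $\delta=0$, and its two-dimensional version with $\delta>0$ in Ref.~\cite{GM}. We take it as the model. A ground state is a global minimizer among all sets of locally finite perimeter in $B$, identified up to null sets. Ground states exist for $\epsilon>0$ by compactness and lower semicontinuity. For these facts, and for the slicing and coarea formulas, see Ref.~\cite{Maggi}. Until Section~\ref{s4} we take $\gamma>0$.

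\subsection{Sections of the cloud}

We first minimize $\E_0$, using a multiplier $\nu>0$ for the constraint. At fixed $w$ put
\[
q=1-|w|^2,\qquad \eta=y/\sqrt q,\qquad t=|\eta|,\qquad \varrho=1-t^2,
\]
so that $\rho=q\varrho$. The section of $A$ at $w$ becomes a subset $S_w$ of the unit ball of $\mathbb{R}^k$. The slicing formula gives
\begin{equation}
\E_0(A)+\nu\N(A)=\int dw\,q^{(k+2)/2}J_{\gamma q}(S_w),\qquad
J_g(S)=\int_{\partial S}\varrho^{3/2}+\int_S(\nu\varrho-g\varrho^2).
\label{slices}
\end{equation}
The sections can therefore be optimized separately. For a centered ball of radius $t$ we have $J_g=s_kj(t)$, where $s_k=2,2\pi,4\pi$ for $k=1,2,3$, and
\begin{equation}
j(t)=p(t)+\nu I_1(t)-gI_2(t),\qquad p=t^{k-1}\varrho^{3/2},\qquad I_l(t)=\int_0^t(1-s^2)^ls^{k-1}ds .
\end{equation}
The value $t=0$ means the empty set, so we set $p(0)=0$ also for $k=1$. Then $j$ is lower semicontinuous on $[0,1]$ and attains its minimum.

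\emph{No set has lower $J_g$ than the best centered ball. If $j$ has a unique minimizer, so has $J_g$.} For $g\le\nu$ the empty set is clearly the only minimizer. For $g>\nu$ the volume integrand is negative inside some radius $t_*\in(0,1)$ and positive outside it. A radial set of finite energy is a union of shells, locally finite in $0<t<1$. Delete the shells with inner radius at least $t_*$, and then fill all holes inside the outermost remaining shell. The result is a ball, and each change strictly lowers $J_g$.

For a general $S$, let $u(t)$ be the fraction of the sphere $|\eta|=t$ that lies in $S$. The divergence theorem, applied to radial fields of modulus at most $\varrho^{3/2}$, gives $\int_{\partial S}\varrho^{3/2}\ge s_k\int p\,|du|$. By the coarea formula,
\[
J_g(S)\ge\int_0^1J_g\big(\{\eta:u(|\eta|)>c\}\big)\,dc\ge s_k\min j .
\]
Equality requires almost every level set to be a minimizing ball. If there is only one such ball, $u$ is its indicator function and $S$ is that ball. This proves the claim.

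Suppose $t$ minimizes $j$ at $g$, and $t'$ at $g'>g$. Adding the two minimality inequalities gives $(g'-g)[I_2(t')-I_2(t)]\ge0$, so $t'\ge t$. The minimizer $t(g,\nu)$ is thus nondecreasing in $g$, and is unique except at countably many $g$. By Eq.~(\ref{slices}), the only minimizer of $\E_0+\nu\N$ is
\begin{equation}
A_\nu=\big\{(y,w):\ |y|<\sqrt q\;t(\gamma q,\nu)\big\}.
\label{shape}
\end{equation}

Limits of minimizers of $j$ are minimizers, so $\N(A_\nu)$ is continuous in $\nu$ by dominated convergence. It is nonincreasing, again by adding minimality inequalities. It equals $\N(B)$ at $\nu=0$ and vanishes at $\nu=\gamma$, so some $\nu$ gives the prescribed $f$. Call the corresponding set $A_*$. Then \emph{$A_*$ is the unique ground state of $\E_0$ for every $\gamma>0$ and $0<f<1$.} We now find its form.

\subsection{Planar and cylindrical interfaces}

The set $\{|w|<w_0\}$ is the sandwich with planar interfaces for $k=2$, and the core with a cylindrical interface for $k=1$. We call both \emph{flat}. The population fixes $w_0$ through
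\begin{equation}
f=\tfrac18\left(15w_0-10w_0^3+3w_0^5\right)\quad(k=2),\qquad
f=1-(1-w_0^2)^{5/2}\quad(k=1).
\label{w0}
\end{equation}

Integrating $(t^k\varrho^2)'=t^{k-1}[(k+4)\varrho^2-4\varrho]$ gives $(k+4)I_2=t^k\varrho^2+4I_1$. Hence
\begin{equation}
j(t)=p(t)\left[1-\frac{g}{g_c}\,2t\sqrt{1-t^2}\right]+\left(\nu-\frac{8g}{g_c}\right)I_1(t),
\qquad g_c=2(k+4).
\label{key}
\end{equation}
The empty and full sections have equal energy only at $g=g_0\equiv\nu g_c/8$, where $j(0)=j(1)=0$. Also $2t\sqrt{1-t^2}\le1$, with equality only at $t=1/\sqrt2$.

If $\nu\le8$, then $j\ge0$ at $g=g_0$, so both $t=0$ and $t=1$ are minimizers there. By monotonicity, $t=1$ for $g>g_0$ and $t=0$ for $g<g_0$. Thus $A_\nu$ is flat, with $\gamma(1-w_0^2)=g_0\le g_c$. Every flat set obeying this inequality arises in this way, from $\nu=8\gamma(1-w_0^2)/g_c$.

If $\nu>8$, then $j(1/\sqrt2)<0$ at $g=g_0$. There is then no $g$ at which $t=0$ and $t=1$ are both minimizers, so $A_\nu$ cannot be flat. We conclude that
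\begin{equation}
\boxed{\ A_*\text{ is flat}\iff\gamma(1-w_0^2)\le
\begin{cases}12&\text{(prolate trap, planar interface)},\\10&\text{(oblate trap, cylindrical interface)}.\end{cases}}
\label{criterion}
\end{equation}

\subsection{Stepped and enclosed interfaces}

Let $\nu>8$ and write $\bar I_l(t)=I_l(1)-I_l(t)$. The empty section is optimal exactly for $g\le g_-$, and the full section exactly for $g\ge g_+$, where
\begin{equation}
g_-(\nu)=\inf_{0<t\le1}\frac{p+\nu I_1}{I_2},\qquad
g_+(\nu)=\sup_{0\le t<1}\frac{\nu\bar I_1-p}{\bar I_2}.
\end{equation}
These functions are finite and nondecreasing. They are concave and convex respectively, and hence continuous. By the previous subsection $g_\pm(8)=g_c$, and $g_-<g_0<g_+$ for $\nu>8$.

For $g_-<g<g_+$ the minimizer lies in $(0,1)$. There
\begin{equation}
j'=t^{k-1}\varrho\,(\nu-\phi),\qquad \phi=g\varrho-h,\qquad h=\frac{(k-1)\sqrt\varrho}{t}-\frac{3t}{\sqrt\varrho},
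\label{phi}
\end{equation}
and
\[
\frac{\phi'}{t}=\frac{3}{t\varrho^{3/2}}+\frac{k-1}{t^3\varrho^{1/2}}-2g .
\]
The right side is strictly convex, since the powers of $t$ and $\varrho$ that occur are log-convex, and it diverges at both ends. So $\phi$ decreases on at most one interval, and $\phi=\nu$ has at most three roots. Only the root on the decreasing branch is a local minimum of $j$. In the variables $(y,w)$, the curved part of the interface is this branch of the algebraic surface
\begin{equation}
\gamma\rho+\frac{3|y|}{\sqrt\rho}-\frac{(k-1)\sqrt\rho}{|y|}=\nu,
\qquad g_-<\gamma(1-|w|^2)<g_+ .
\label{flank}
\end{equation}

Near $t=0$ the term $p$ dominates $j(t)-j(0)$, and near $t=1$ it dominates $j(t)-j(1)$. Interior minimizers therefore stay away from both ends, locally uniformly in $g$ and $\nu$. It follows that $t(g,\nu)$ jumps at $g_-$ and at $g_+$. Each jump produces a face on which $|w|$ is constant. Since $f>0$ requires $\gamma>g_-$, there are two geometries.
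\begin{itemize}
\item \emph{Stepped}, for $\gamma>g_+$. Species 1 fills the central sections. The interface consists of a flat shoulder that reaches the edge of the cloud, the flank (\ref{flank}), and a flat end face.
\item \emph{Enclosed}, for $g_-<\gamma\le g_+$. Species 2 surrounds species 1. The interface consists of the flank and the flat end faces, as in the capsules of Refs.~\cite{Haque,Natu,Baur}.
\end{itemize}

For $\gamma\le g_c$ the interface is flat at every $f$. For each $\gamma>g_c$, the flat, stepped and enclosed geometries all occur, in this order, as $f$ decreases. Indeed, $g_+$ rises continuously from $g_c$ as $\nu$ increases from 8, and reaches $\gamma$ while $g_-$ is still smaller. As $\nu\downarrow8$ the length of the step tends to zero. By Eq.~(\ref{key}), its radius tends to $1/\sqrt2$ of the local radius of the cloud.

\subsection{Ellipsoidal interface}

The ellipsoid of Ref.~\cite{GA} is, in scaled coordinates, the centered ball $B_t$ with $f=(5t^3-3t^5)/2$. The set $A_*$ always has a flat face, so it is never this ball. The ball is, however, the limit $\gamma\to\infty$. For a ground state $A$ at any $0\le\epsilon\le1$, the relations $\E_\epsilon(A)\le\E_\epsilon(B_t)$ and $\N(A)=\N(B_t)$ give
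\begin{equation}
\int_{A\triangle B_t}\rho\,\big||x|^2-t^2\big|\,dx=\int_{B_t}\rho^2-\int_A\rho^2\le\frac{4\pi t^2(1-t^2)^{3/2}}{\gamma},
\label{ellipsoid}
\end{equation}
where $\triangle$ is the symmetric difference.

In a spherical trap the ball is exact at finite $\gamma$. Here $\E_1+\nu\N$ is $J_\gamma$ with $k=3$. Choose $\nu=\phi(t)$. Substitution shows that $j(t)<j(0)$ and $j(t)<j(1)$ both hold precisely when
\begin{equation}
\gamma>\max\left\{\frac{p-hI_1}{I_2-\varrho I_1},\ \frac{p+h\bar I_1}{\varrho\bar I_1-\bar I_2}\right\}.
\label{ball}
\end{equation}
Both denominators are positive, and $j(t)<j(1)$ implies $\nu>0$. The function $j$ increases up to the first root of $\phi=\nu$ and decreases after the last. Under Eq.~(\ref{ball}), $t$ must therefore be the middle root and the unique minimizer of $j$. So \emph{Eq.~(\ref{ball}) guarantees that $B_t$ is the unique ground state at $\lambda=1$.}

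At $t=1/\sqrt2$, where $f\approx0.62$, the condition reads $\gamma>14$. With $k=2$ the same argument gives an explicit threshold for the two-dimensional problem of Ref.~\cite{GM}. We do not claim that the condition is necessary.

\section{Role of the trap anisotropy}
\label{s3}

We now restore the full interface energy. \emph{For all $\lambda$, $f$ and $\gamma>0$, every ground state $A$ of $\E_\epsilon$ satisfies}
\begin{equation}
0\le\E_\epsilon(A)-\E_0(A_*)\le\frac{4\pi}{5}\epsilon,
\qquad
\int_{A\triangle A_*}\rho^2\,dx\le8\left(\frac{\epsilon}{\gamma}\right)^{1/3}\le\frac{8}{\gamma_1^{1/3}} .
\label{error}
\end{equation}
The integral is the squared $L^2$ error in the scaled density of either species. At $\lambda=1$ either value $k=1,2$ may be used.

The radius in Eq.~(\ref{shape}) is nonincreasing in $|w|$, so the sections of $A_*$ at fixed $y$ are centered balls. Slicing at fixed $y$ gives
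\[
\int_{\partial A_*}\rho^{3/2}|n_w|\le
\begin{cases}
2\int(1-|y|^2)^{3/2}d^2y=4\pi/5,&k=2,\\[3pt]
2\pi\max_t(t\varrho^{3/2})\int(1-y^2)^2dy=2\sqrt3\,\pi/5,&k=1 .
\end{cases}
\]
The first part of Eq.~(\ref{error}) then follows from
\begin{equation}
\E_0(A_*)\le\E_0(A)\le\E_\epsilon(A)\le\E_\epsilon(A_*)\le\E_0(A_*)+4\pi\epsilon/5 .
\label{chain}
\end{equation}

For the second part we use a comparison familiar from total variation problems \cite{ACC}. It rests on the submodularity of the perimeter,
\[
J_g(S\cap S')+J_g(S\cup S')\le J_g(S)+J_g(S').
\]
Fix $\tau>0$, and let $S_-\subset S_+$ be minimizing balls at $g-\gamma\tau$ and $g+\gamma\tau$. For any $S$ put $S'=S\cap S_+$. Submodularity and the minimality of $S_\pm$ give
\[
J_{g+\gamma\tau}(S')\le J_{g+\gamma\tau}(S),\qquad J_{g-\gamma\tau}(S'\cup S_-)\le J_{g-\gamma\tau}(S').
\]
Rewriting both in terms of $J_g$ and adding, we get
\begin{equation}
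J_g(S)-\min J_g\ge\gamma\tau\left(\int_{S\setminus S_+}\varrho^2+\int_{S_-\setminus S}\varrho^2\right).
\label{stab}
\end{equation}

Apply this to the sections of $A$, with $g=\gamma q$. Outside the two sets on the right, the sections of $A$ and $A_*$ can differ only in $S_+\setminus S_-$. Let $M(q)=s_kI_2(t(\gamma q,\nu))$. Using $q\le1$, $\N(A)=\N(A_*)$ and Eqs.~(\ref{slices}), (\ref{chain}) and (\ref{stab}),
\[
\int_{A\triangle A_*}\rho^2\le\frac{4\pi\epsilon}{5\gamma\tau}+\int_{|w|<1}\big[M(q+\tau)-M(q-\tau)\big]\,dw .
\]
The function $M$ is nondecreasing, with total increase at most $\pi/3$ for $k=2$ and $16/15$ for $k=1$. The set of $w$ for which $q$ lies within $\tau$ of a given value has measure at most $2\sqrt{2\tau}$ for $k=2$, and $\pi\min(1,2\tau)\le\pi\sqrt{2\tau}$ for $k=1$. By Fubini's theorem the last integral is at most $5\sqrt\tau$ in both cases.

The choice $\tau=(\epsilon/\gamma)^{2/3}$ now gives the bound $8(\epsilon/\gamma)^{1/3}$. Finally, Eq.~(\ref{gamma}) shows that $\epsilon/\gamma=\min(\lambda^{3/5},\lambda^{-2/5})/\gamma_1\le1/\gamma_1$. This completes the proof of Eq.~(\ref{error}).

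Thus $A_*$ describes the ground state uniformly in $\lambda$ and $f$ as $\gamma_1\to\infty$. The parameter $\gamma$ peaks at $\lambda=1$, where the interface is nearly ellipsoidal by Eq.~(\ref{ellipsoid}). It falls to zero on both sides, where the interface is flat.

\subsection{Prolate trapping potentials}

Let $\mu_0=\mu(1-w_0^2)$ be the largest value of $\mu-V$ on the flat interface. By Eqs.~(\ref{gamma}) and (\ref{criterion}), the interface of $A_*$ is planar exactly when $\delta\,\mu_0\le24F\hbar\omega$. This is $\lambda\le\lambda_a$, with
\begin{equation}
\lambda_a=\frac{a_{\rm osc}}{15Na}\left[\frac{48F}{\delta\,(1-w_0^2)}\right]^{5/2}
\label{la}
\end{equation}
and $w_0$ from Eq.~(\ref{w0}). The threshold is sharp in the following sense. Let $\gamma_1\to\infty$ at fixed $f$ and $\lambda/\lambda_a$. Then $\gamma$ is fixed and $\epsilon\to0$, so by Eq.~(\ref{error}) the ground state tends to the planar state if and only if $\lambda\le\lambda_a$. At the threshold $\mu/\hbar\omega\ge24F/\delta$, so the TFA is consistent for small $\delta$.

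As an example take $N_1=N_2$. Then $w_0\approx0.281$ and the planar interface is lost at $\gamma\approx13.0$. We compare this with the crossing of trial energies used in Ref.~\cite{GA}, in the same limit. The ellipsoid has $t\approx0.643$, interface energy $\pi^2t^2\varrho^{3/2}\approx1.833$ and $\int\rho^2\approx0.6429$. The sandwich has no interface energy at $\epsilon=0$, and $\int\rho^2\approx0.5444$. The two cross at $\gamma\approx18.6$, which overestimates $\lambda_a$ by a factor of about $2.4$.

\subsection{Oblate trapping potentials}

The interface of $A_*$ is cylindrical exactly when $\delta\,\mu_0\le20F\hbar\lambda\omega$. Since $1-w_0^2=(N_2/N)^{2/5}$, this is $\lambda\ge\lambda_b$, with
\begin{equation}
\lambda_b=\left(\frac{\delta}{40F}\right)^{5/3}\left(\frac{15N_2a}{a_{\rm osc}}\right)^{2/3}.
\label{lb}
\end{equation}
This threshold is sharp in the same sense. It does not depend on the population of the inner species.

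For $N_1=N_2$ the cylinder is lost at $\gamma=10\cdot2^{2/5}\approx13.2$. The ellipsoid now has interface energy $2\pi t^2\varrho^{3/2}\approx1.167$, and the cylinder has $\int\rho^2\approx0.5946$. The trial energies cross at $\gamma\approx24.2$, which underestimates $\lambda_b$ by a factor of about $2.7$.

\section{Equal scattering lengths}
\label{s4}

For $\delta=0$ we have $\gamma=0$, and Eq.~(\ref{error}) gives no information. The ground state then minimizes the interface energy alone.

\subsection{Planar interface}

\emph{For $N_1=N_2$ and any $\lambda$, the ground states are exactly the halves of the cloud cut by a central plane normal to a direction of weakest confinement.} This is the plane $z=0$ for $\lambda<1$, any plane containing the axis for $\lambda>1$, and any central plane for $\lambda=1$.

To prove this, take any $A$ with $f=1/2$ and finite energy, and define
\[
P=\int_{\partial A}\rho^{3/2},\qquad
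P_1=\int_{\partial A}\rho^{3/2}\sqrt{1-(x\cdot n)^2},\qquad
P_2=\int_{\partial A}\rho^{3/2}|x\cdot n| .
\]
The triangle inequality in $\mathbb{R}^2$ gives $P^2\ge P_1^2+P_2^2$. A central plane has $P=P_0\equiv2\pi/5$. Put $Z=\int_B\rho=8\pi/15$, $Z'=\int_B\rho^{3/2}=\pi^2/8$ and $\beta=\int_A\rho^{3/2}/Z'$.

We bound $P_1$ by the standard device of lifting to a sphere. Let $\hat A$ be the set of points $(x,x')$ of the unit sphere $\mathbb{S}^7\subset\mathbb{R}^3\times\mathbb{R}^5$ with $x\in A$. The volume element of $\mathbb{S}^7$ projects to $|\mathbb{S}^4|\rho^{3/2}dx$, and a function $u(x)$ has squared spherical gradient $|\nabla u|^2-(x\cdot\nabla u)^2$. Hence $\hat A$ has volume fraction $\beta$ and perimeter $|\mathbb{S}^4|P_1$. The set $x'=0$ has codimension five and does not contribute.

On a sphere, caps are the only sets of least perimeter for their volume \cite{BDF}. Therefore $P_1\ge P_0(1-s^2)^3$, where $s\in[0,1]$ is fixed by
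\[
|\beta-\tfrac12|=\frac{P_0}{Z'}\int_0^s(1-z^2)^{5/2}dz\ge\frac s2 .
\]
The last step holds because the middle expression is concave in $s$ and equals $1/2$ at $s=1$. Since $(1-s^2)^6\ge1-6s^2$,
\begin{equation}
P_1^2\ge P_0^2\left[1-24(\beta-\tfrac12)^2\right].
\label{P1}
\end{equation}

Next we bound $\beta-1/2$ by $P_2$. With $t=|x|$, consider the radial field $X(t)x/t$ given by
\[
t^2X(t)=\int_0^ts^2\left[\frac{(1-s^2)^{3/2}}{Z'}-\frac{1-s^2}{Z}\right]ds .
\]
Its divergence is $\rho^{3/2}/Z'-\rho/Z$, whose integral over $A$ is $\beta-1/2$. The two functions $t^2X$ and $Y=t^3\rho^{3/2}/(6Z')-t^2X$ vanish at $t=0$ and $t=1$. Their derivatives are
\[
(t^2X)'=t^2\rho\left(\frac{\sqrt\rho}{Z'}-\frac1Z\right),\qquad
Y'=t^2\sqrt\rho\left(\frac{\sqrt\rho}{Z}-\frac1{2Z'}\right).
\]
Each changes sign once, from positive to negative, so both functions are nonnegative. Thus $0\le X\le t\rho^{3/2}/(6Z')$, and the divergence theorem gives $|\beta-1/2|\le P_2/(6Z')$. With Eq.~(\ref{P1}),
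\begin{equation}
P^2\ge P_0^2+\left(1-\frac{512}{75\pi^2}\right)P_2^2\ge P_0^2+0.3\,P_2^2 .
\end{equation}

So $P\ge P_0$. Equality forces $P_2=0$, $\beta=1/2$ and $P_1=P_0$. Then $\hat A$ is a hemisphere invariant under rotations of $x'$, and $A$ is a half ball. Finally $\E_\epsilon\ge\epsilon P$, and for $\epsilon<1$ equality holds only if $n_y=0$. This proves the statement.

\subsection{Hypocycloidal interface}

For unequal populations we consider a problem in the unit disk. With $r=|w|$, $q=1-r^2$ and $b>0$, it is to minimize
\begin{equation}
P(S)=\int_{\partial S}q^{b+1/2}d\ell\qquad\text{at fixed}\qquad W(S)=\int_Sq^b\,d^2w=\frac{\pi f}{b+1}.
\label{disk}
\end{equation}
The case $b=1$ is the problem posed in Ref.~\cite{AR}. Its minimizers describe the limits of two-dimensional GP ground states \cite{AR,GR}.

The case $b=3/2$ is the limit $\lambda\to\infty$ of Eq.~(\ref{energy}). A cylinder over $S$ has $\E_\epsilon/\epsilon=(3\pi/8)P(S)$ and $\N=(4/3)W(S)$. Comparison with the best cylinder shows that ground states have bounded weighted perimeter and $\int\rho^{3/2}|n_y|=O(\epsilon)$. Subsequences therefore converge in $L^1$ to cylinders, and by lower semicontinuity their bases solve Eq.~(\ref{disk}).

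By exchanging the species we may assume $f\le1/2$. In the Appendix we prove that \emph{the minimizer of Eq.~(\ref{disk}) is unique up to rotation, and is the cap cut from the edge of the disk by the hypocycloid}
\begin{equation}
w_1+iw_2=\frac{1+r_0}{2}\,e^{i(1-r_0)u}+\frac{1-r_0}{2}\,e^{-i(1+r_0)u},\qquad0<u<\pi .
\label{hypo}
\end{equation}
Its distance $r_0$ from the center and its energy are given by
\begin{equation}
f=\frac{\int_{r_0}^1(1-s^2)^{b+1}ds}{\int_{-1}^1(1-s^2)^{b+1}ds},\qquad
P=(1-r_0^2)^{b+3/2}\int_0^\pi\sin^{2b+2}u\,du .
\label{profile}
\end{equation}
For $b=1$ these read $f=\frac12-\frac1{16}(15r_0-10r_0^3+3r_0^5)$ and $P=\frac{3\pi}{8}(1-r_0^2)^{5/2}$.

At $f=1/2$ the curve is a diameter. For $f\ne1/2$, neither the sectors nor the disk and annulus compared in Ref.~\cite{AR} are optimal. Rotational symmetry is broken at every $f$, whereas Ref.~\cite{AR} established this for $f$ between about $0.15$ and $0.85$.

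\section{Conclusions}

We have minimized the TFA and interface energies of a TBEC over all shapes. For $\gamma_1\gg1$ the ground state is described at every anisotropy by Eq.~(\ref{shape}). The planar and cylindrical interfaces of Ref.~\cite{GA} are confirmed at the two extremes, and Eqs.~(\ref{la}) and (\ref{lb}) give their ranges. Between them lie stepped and enclosed interfaces, which approach the ellipsoid as $\gamma$ grows. For equal scattering lengths, the interface is a central plane when the populations are equal. In pancake shaped traps it is a hypocycloid when they are not.

These results concern the energy (\ref{energy}), which assumes coincident traps and $\delta\ll1$. The $^{85}$Rb-$^{87}$Rb parameters of Ref.~\cite{GA} have $\delta\approx0.9$ and lie outside this range. The constant in Eq.~(\ref{error}) is not optimized, and the bound is informative only for very large $\gamma/\epsilon$. We have not determined the crossover at $0<\gamma\lesssim\epsilon$, or the shape for $\delta=0$ and $N_1\ne N_2$ at finite $\lambda$.

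\section{Appendix}

Here we solve problem (\ref{disk}). A minimizer $S$ exists by compactness. The weights are smooth and positive in the open disk, so $\partial S$ is smooth there \cite{Maggi,GM}. It is a locally finite union of disjoint embedded curves, each of which is closed or tends to $r=1$ at both ends.

With curvature $\kappa$ and a multiplier $\Lambda$, each curve obeys the Laplace condition
\begin{equation}
\sqrt q\,\kappa-(2b+1)\frac{w\cdot n}{\sqrt q}=(2b+2)\Lambda .
\label{laplace}
\end{equation}
Along the curve, $d(w\cdot n)=\kappa\,r\,dr$ and $dq=-2r\,dr$. Hence there is a first integral
\begin{equation}
q^{b+1/2}\,w\cdot n+\Lambda q^{b+1}=C .
\label{first}
\end{equation}
Reversing $n$ changes the signs of $\Lambda$ and $C$. Solutions of Eq.~(\ref{laplace}) are analytic. By uniqueness for this equation, each is symmetric about its normal at any point where $r^2$ is stationary.

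\emph{No curve is a centered circle.} Perturb the radius of such a circle by $\zeta\cos\theta$. This preserves $W$ to first order. The second derivative of $P-(2b+2)\Lambda W$ with respect to $\zeta$ is $-\pi rq^{b-3/2}(q+2b+1)<0$, which contradicts minimality.

\emph{Almost every centered circle meets $\partial S$ at most twice.} We use circular symmetrization, as in Ref.~\cite{GM}. The stationary points of $r^2$ on $\partial S$ are now isolated. So almost every circle meets $\partial S$ transversally, at an even number $l(r)$ of angles $\theta_i(r)$. The angular measure $\Theta(r)$ of $S$ on the circle is locally absolutely continuous, with $|\Theta'|\le\sum_i|\theta_i'|$. Therefore
\[
P(S)=\int q^{b+1/2}\sum_i\sqrt{1+r^2\theta_i'^2}\,dr\ge\int_{l>0}q^{b+1/2}\sqrt{l^2+r^2\Theta'^2}\,dr .
\]
The set $\{|\theta|<\Theta(r)/2\}$ has the same $W$, and its $P$ is the last integral with $l^2$ replaced by 4. Minimality forces $l\le2$ almost everywhere.

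\emph{No curve is closed.} By the last step and the reflection symmetry, a closed curve would consist of two mirror halves, on which $r$ runs monotonically from $r_1$ to $r_2$. Let $n$ point out of the region it encloses, and put $s=w\cdot n/r$. On each half the polar angle advances by
\begin{equation}
d\theta=\Phi(s)\frac{|dr|}{r},\qquad\Phi(s)=\frac{s}{\sqrt{1-s^2}} .
\label{angle}
\end{equation}
Set $e=1$, $0$ or $-1$ according as the origin is inside, on or outside the curve. Each half then sweeps the angle $(1+e)\pi/2$.

Introduce $T=r/\sqrt q$, so that $dr/r=dT/[T(1+T^2)]$. Equation (\ref{first}) becomes
\[
sT=C(1+T^2)^{b+1}-\Lambda .
\]
The left side equals $eT_1$ at $r_1$ and $T_2>eT_1$ at $r_2$, so $C>0$. Thus $sT$ is a convex function of $T^2$ and lies below its chord:
\[
s\le s_0(T)\equiv\frac{T^2+eT_1T_2}{(T_2+eT_1)\,T}.
\]
Now regard $T$ as the radial coordinate of an auxiliary plane. There $s_0$ is the function $s$ of the circle whose diameter joins $(-eT_1,0)$ to $(T_2,0)$. Half of that circle sweeps the angle $\int\Phi(s_0)\,dT/T=(1+e)\pi/2$. Since $\Phi$ is increasing,
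\[
(1+e)\frac\pi2=\int_{T_1}^{T_2}\frac{\Phi(s)\,dT}{T(1+T^2)}
\le\int_{T_1}^{T_2}\frac{\Phi(s_0)\,dT}{T(1+T^2)}<(1+e)\frac\pi2 .
\]
For $e\ge0$ the last inequality holds because $\Phi(s_0)>0$. For $e=-1$ it holds because $\Phi(s_0)/T$ has zero integral and changes sign once, from negative to positive, while $1/(1+T^2)$ is strictly decreasing. This contradiction excludes closed curves.

\emph{The boundary is one hypocycloid.} Every curve reaches $q=0$, so $C=0$ and $w\cdot n=-\Lambda\sqrt q$. If $\Lambda=0$ the curve is a diameter. Otherwise $r$ is stationary only at $r_0=|\Lambda|/\sqrt{1+\Lambda^2}$, and Eq.~(\ref{angle}) determines the curve up to rotation. In either case the curve meets every circle with $r_0<r<1$ twice, so there is exactly one curve. Direct calculation on the curve (\ref{hypo}) gives
\[
q=(1-r_0^2)\sin^2u,\qquad d\ell=(1-r_0^2)\sin u\,du,\qquad|w\cdot n|=r_0\sin u .
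\]
So $|w\cdot n|=|\Lambda|\sqrt q$, and this is the required curve. The same relations give $P$ in Eq.~(\ref{profile}).

It remains to find $r_0$. The cap not containing the origin satisfies Eq.~(\ref{laplace}) with $\Lambda=r_0/\sqrt{1-r_0^2}$. The weight vanishes at the ends of the arc, so $dP=(2b+2)\Lambda\,dW$ along this family of caps. Hence $dW/dr_0$ is a negative constant times $(1-r_0^2)^{b+1}$. The cap is half the disk at $r_0=0$ and disappears as $r_0\to1$. This gives the expression for $f$ in Eq.~(\ref{profile}), and shows that each $f\le1/2$ corresponds to exactly one $r_0$.

\end{document}
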